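\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ib}{\mathbf{i}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{\Large\bf Verma modules for Yangians and Hankel forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the irreducibility criterion of Billig, Futorny
and Molev for the Verma modules over the Yangian of a simple Lie algebra.
The proof treats all types and ranks at once: after denominators are
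cleared, the Shapovalov pairing is computed by a tensor product of Hankel
forms in one variable. We also include a short proof of their criterion
for the simple quotient to have finite-dimensional weight subspaces.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $\agot$ be a complex simple Lie algebra of rank $n$ and let
$\Y(\agot)$ be its Yangian; see Drinfeld~\cite{d}. A highest weight for
$\Y(\agot)$ is a tuple $\mu(u)=(\mu_1(u),\dots,\mu_n(u))$ of arbitrary
formal series
\[
\mu_i(u)=1+\sum_{r\geqslant0}\mu_i^{(r)}u^{-r-1},\qquad \mu_i^{(r)}\in\CC.
\]
It determines a Verma module $M(\mu(u))$ with a unique simple quotient
$L(\mu(u))$; the definitions are recalled in Section~\ref{sec:def}.
Call such a series {\it rational\/} if it is the expansion at $u=\infty$
of a ratio $P(u)/Q(u)$ of monic polynomials of equal degree. Our purpose
is to simplify the proof of the following theorem of Billig, Futorny and
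Molev~\cite[Theorem~1.1]{bfm}.

\begin{thm}\label{thm:redu}
The $\Y(\agot)$-module $M(\mu(u))$ is reducible if and only if at least
one of the series $\mu_1(u),\dots,\mu_n(u)$ is rational.
\end{thm}

The difficulty lies in the ``only if'' part. The proof in \cite{bfm},
the only earlier one known to us, has two stages. For
$\agot=\mathfrak{sl}_2$ it passes to the $RTT$ presentation of
$\Y(\mathfrak{gl}_2)$ by means of the quantum determinant, and extracts a
linear recurrence from the leading coefficients of a singular vector.
For general $\agot$ it expands a singular vector in a specially ordered
Poincar\'e--Birkhoff--Witt basis and eliminates the non-simple roots by
induction.

The proof in Section~\ref{sec:irr} needs neither stage. Moving the
raising generators through a combination $y$ of products of lowering
generators gives the residue of
\[
R(u_1,\dots,u_k)\,\mu_{i_1}(u_1)\cdots\mu_{i_k}(u_k)
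\]
against an arbitrary polynomial, where $R$ is a rational function which
does not depend on $\mu(u)$. As the polynomial is arbitrary, it can
absorb the denominator of $R$, and then the variables separate. If no
$\mu_i(u)$ is rational, the residues can all vanish only when $R=0$.
Finally, the vanishing of all the functions $R$ forces $y=0$, because a
highest vector of an integrable $\mathfrak{sl}_2$-module cannot have
negative weight.

The ingredients have well-known antecedents. The relation between
rational series and degenerate Hankel forms is due to Kronecker, and it
also underlies \cite{bfm}. Our operators $\partial_i(u)$ are modelled on
the skew derivations of Kashiwara~\cite[Section~3]{k} and
Lusztig~\cite[Chapters~1 and~3]{lu}. Residue formulas of the above kind
are familiar from the theory of shuffle algebras; see
Enriquez~\cite{e} and especially Negu\c{t}~\cite{n}, who uses them to
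describe simple modules in category $\mathcal O$ for quantum loop
algebras. Lemma~\ref{lem:inj} is a form of the injectivity of the shuffle
realization; see Remark~\ref{rem:shuffle}. No result of these works is
assumed here. The only fact about Yangians that we quote is the
Poincar\'e--Birkhoff--Witt theorem, and for the ``only if'' part its
elementary spanning half is enough.

For completeness, we also prove the second theorem of \cite{bfm}.

\begin{thm}\label{thm:fin}
The $\agot$-module $L(\mu(u))$ has finite-dimensional weight subspaces
if and only if all the series $\mu_1(u),\dots,\mu_n(u)$ are rational.
\end{thm}

This is done in Section~\ref{sec:fin}. The method there is not new: it
is the induction of Chari and Pressley~\cite[Section~5]{cp}, which
Mukhin and Young~\cite{my} applied to the quantum affine analog of
Theorem~\ref{thm:fin}.

\section{Definitions and preliminaries}\label{sec:def}

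Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $(a_{ij})$ the
Cartan matrix of $\agot$. Normalize the positive definite inner product
on the real span of the roots by $(\alpha_i,\alpha_j)=d_ia_{ij}$, with
coprime positive integers $d_i$, and put $b_{ij}=d_ia_{ij}/2$. The
{\it Yangian\/} $\Y=\Y(\agot)$ has generators
$e_i^{(r)},h_i^{(r)},f_i^{(r)}$, where $1\leqslant i\leqslant n$ and
$r\geqslant0$. Its relations are
\begin{gather}
[h_i^{(r)},h_j^{(s)}]=0,\qquad
[e_i^{(r)},f_j^{(s)}]=\delta_{ij}\,h_i^{(r+s)},\label{ef}\\
[h_i^{(0)},f_j^{(s)}]=-2b_{ij}\,f_j^{(s)},\label{hzero}\\
[h_i^{(r+1)},f_j^{(s)}]-[h_i^{(r)},f_j^{(s+1)}]
=-b_{ij}\big(h_i^{(r)}f_j^{(s)}+f_j^{(s)}h_i^{(r)}\big),\label{hf}\\
[f_i^{(r+1)},f_j^{(s)}]-[f_i^{(r)},f_j^{(s+1)}]
=-b_{ij}\big(f_i^{(r)}f_j^{(s)}+f_j^{(s)}f_i^{(r)}\big),\label{ff}\\
\sum_{\sigma\in\mathfrak S_m}
\ad f_i^{(r_{\sigma(1)})}\cdots\ad f_i^{(r_{\sigma(m)})}
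\big(f_j^{(s)}\big)=0,\qquad i\ne j,\quad m=1-a_{ij},\label{serre}
\end{gather}
together with those obtained from \eqref{hzero}--\eqref{serre} on
replacing $f$ by $e$ and $b_{ij}$ by $-b_{ij}$. The generators with
$r=0$ generate a copy of $\agot$, and weights are taken with respect to
its Cartan subalgebra $\h$ spanned by the $h_i^{(0)}$.

The {\it Verma module\/} $M=M(\mu(u))$ is generated by a vector $1_\mu$
subject to the relations $e_i^{(r)}1_\mu=0$ and
$h_i^{(r)}1_\mu=\mu_i^{(r)}1_\mu$. Let $\Y^+$, $\Y^0$ and $\Y^-$ be the
unital subalgebras generated by the $e_i^{(r)}$, the $h_i^{(r)}$ and the
$f_i^{(r)}$, respectively. We use two standard consequences of the
Poincar\'e--Birkhoff--Witt theorem of Levendorski\u\i~\cite{le}:
\begin{equation}\label{pbw}
\Y=\Y^-\Y^0\Y^+,\qquad
\text{the vectors $f_i^{(r)}1_\mu$ are linearly independent.}
\end{equation}

Let $M_k$ be the span of the vectors
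$f_{j_1}^{(s_1)}\cdots f_{j_k}^{(s_k)}1_\mu$. The element of $\h$ on
which every simple root equals $1$ acts on $M_k$ as a fixed constant
minus $k$. Hence $M=\bigoplus_{k\geqslant0}M_k$, every submodule is
graded, the $h_i^{(r)}$ preserve the degree and the $e_i^{(r)}$ lower it
by one. Since $M_0=\CC1_\mu$, all proper submodules lie in
$\bigoplus_{k\geqslant1}M_k$. Their sum $K$ is therefore proper, and
$L(\mu(u))=M/K$.

For a vector space $V$, let $V((u^{-1}))$ be the space of formal series
with coefficients in $V$ and finitely many positive powers of $u$.
Write $\res$ for the coefficient of $u^{-1}$. The {\it Hankel form\/}
of $\mu_i(u)$ is the symmetric bilinear form
\[
\langle p,q\rangle_i=\res\,p(u)\,q(u)\,\mu_i(u)
\]
on $\CC[u]$. A polynomial $q$ lies in its kernel exactly when
$q(u)\mu_i(u)$ has no negative powers of $u$, that is, when it is a
polynomial. This polynomial has the same leading term as $q$. So we have
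Kronecker's criterion:
\begin{equation}\label{kron}
\langle\ ,\ \rangle_i\ \text{ is degenerate}
\quad\Longleftrightarrow\quad \mu_i(u)\ \text{ is rational}.
\end{equation}

Finally, set $h_i(u)=1+\sum_{r\geqslant0}h_i^{(r)}u^{-r-1}$, and define
$f_j[p]$ for $p\in\CC[x]$ by linearity from $f_j[x^s]=f_j^{(s)}$. Then
\eqref{ef} gives
\begin{equation}\label{efp}
\big[e_i^{(r)},f_j[p]\big]=\delta_{ij}\,\res\,u^rp(u)\,h_i(u).
\end{equation}
Extend the notation $f_j[p]$ to $p\in\CC[x]((u^{-1}))$ coefficientwise.
For $p=x^s$, relations \eqref{hzero} and \eqref{hf} are the coefficients
of $u^0$ and $u^{-r-1}$ in the identity
\[
h_i(u)\,f_j[(u-x+b_{ij})\,p]=f_j[(u-x-b_{ij})\,p]\,h_i(u).
\]
The identity then holds for all $p\in\CC[x]((u^{-1}))$, since each of its
coefficients involves only finitely many terms of $p$. In this ring
$u-x+b_{ij}$ is invertible, and so
\begin{equation}\label{hfp}
h_i(u)\,f_j[p]=f_j[g_{ij}(u-x)\,p]\,h_i(u),\qquad
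g_{ij}(z)=\frac{z-b_{ij}}{z+b_{ij}}.
\end{equation}

\section{Irreducibility of the Verma module}\label{sec:irr}

We begin with the ``if'' part of Theorem~\ref{thm:redu}, which only
involves $M_1$.

\begin{prop}\label{prop:if}
For $q\in\CC[x]$, the vector $f_i[q]\,1_\mu$ belongs to $K$ if and only
if $q(u)\mu_i(u)$ is a polynomial. In particular, $M$ is reducible if
some $\mu_i(u)$ is rational.
\end{prop}

\begin{proof}
Put $\zeta=f_i[q]\,1_\mu$. By \eqref{efp},
$e_j^{(r)}\zeta=\delta_{ij}\langle u^r,q\rangle_i\,1_\mu$. If
$\zeta\in K$, all these vectors vanish, so $q(u)\mu_i(u)$ is a
polynomial. Conversely, if it is a polynomial, they all vanish, and the
submodule $\Y\zeta=\Y^-\Y^0\zeta$ lies in $\bigoplus_{k\geqslant1}M_k$.
Thus $\zeta\in K$. By \eqref{pbw}, $\zeta\ne0$ whenever $q\ne0$.
\end{proof}

To prove the converse, let $\F=\bigoplus_{k\geqslant0}\F_k$ be the free
associative algebra on the symbols $f_j^{(s)}$, graded by length. Denote
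the natural map $\F\to\Y^-$ by $y\mapsto\bar y$, and use the notation
$f_j[p]$ in $\F$ as well. For
\begin{equation}\label{word}
y=f_{j_1}[p_1]\cdots f_{j_k}[p_k],\qquad p_1,\dots,p_k\in\CC[x],
\end{equation}
put
\begin{equation}\label{del}
\partial_i(u)\,y=\sum_{a\,:\,j_a=i}p_a(u)\,
\prod_{c<a}f_{j_c}[p_c]\ \prod_{c>a}f_{j_c}[g_{ij_c}(u-x)\,p_c],
\end{equation}
with the factors in their original order. The right hand side is
multilinear in $p_1,\dots,p_k$, so this defines a linear map
$\partial_i(u):\F_k\to\F_{k-1}((u^{-1}))$. Computing
$[e_i^{(r)},\bar y]$ by the Leibniz rule and \eqref{efp}, and moving
$h_i(u)$ to the right by \eqref{hfp}, we obtain
\begin{equation}\label{comm}
[e_i^{(r)},\bar y]=\res\,u^r\,\overline{\partial_i(u)\,y}\ h_i(u).
\end{equation}

For $y\in\F_k$ and $\ib=(i_1,\dots,i_k)\in\{1,\dots,n\}^k$ set
\[
R_\ib(y)=\partial_{i_k}(u_k)\cdots\partial_{i_1}(u_1)\,y,
\]
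each operator being applied to the coefficients of the series produced
by the previous ones. In other words, $R_\varnothing(y)=y$ for
$y\in\F_0=\CC$, and
\begin{equation}\label{rec}
R_\ib(y)=\sum_m R_{(i_2,\dots,i_k)}(y_m)\,u_1^m
\qquad\text{if}\qquad \partial_{i_1}(u)\,y=\sum_m y_m\,u^m,
\end{equation}
where $R_{(i_2,\dots,i_k)}$ is written in the variables $u_2,\dots,u_k$.
Thus $R_\ib(y)$ belongs to the field
$\CC((u_k^{-1}))\cdots((u_1^{-1}))$, which contains
$\CC(u_1,\dots,u_k)$ as a subfield. Let $\Res$ denote the coefficient of
$u_1^{-1}\cdots u_k^{-1}$.

\begin{lem}\label{lem:res}
For any $y\in\F_k$, the series $R_\ib(y)$ is a rational function, and
\begin{equation}\label{shap}
e_{i_k}^{(r_k)}\cdots e_{i_1}^{(r_1)}\,\bar y\,1_\mu
=\Res\Big(R_\ib(y)\prod_{a=1}^k u_a^{r_a}\mu_{i_a}(u_a)\Big)\,1_\mu.
\end{equation}
\end{lem}

\begin{proof}
We may take $y$ as in \eqref{word}. Each application of \eqref{del}
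deletes one factor and modifies the remaining factors to its right.
Recording the position $\sigma(a)$ deleted at step $a$, we get
\begin{equation}\label{explicit}
R_\ib(y)=\sum_\sigma\ \prod_{a=1}^k p_{\sigma(a)}(u_a)
\prod_{\substack{a<c\\ \sigma(a)<\sigma(c)}}g_{i_ai_c}(u_a-u_c),
\end{equation}
summed over the $\sigma\in\mathfrak S_k$ such that $j_{\sigma(a)}=i_a$
for all $a$. This is a rational function. Next, in the notation of
\eqref{rec}, relation \eqref{comm} gives the finite sum
\[
e_{i_1}^{(r_1)}\,\bar y\,1_\mu
=\sum_m\big(\res\,u^{r_1+m}\mu_{i_1}(u)\big)\,\bar y_m\,1_\mu.
\]
So \eqref{shap} follows from \eqref{rec} by induction on $k$.
\end{proof}

The functions $R_\ib(y)$ do not depend on $\mu(u)$. The next lemma shows
that they determine $\bar y$.

\begin{lem}\label{lem:inj}
If $y\in\F_k$ and $R_\ib(y)=0$ for all $\ib$, then $\bar y=0$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let
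$k\geqslant1$. By \eqref{rec} and the induction hypothesis, all
coefficients of every $\partial_i(u)\,y$ have zero image in $\Y$. By
\eqref{comm}, $\bar y$ commutes with $e_1^{(0)},\dots,e_n^{(0)}$, and
hence so does each weight component $z$ of $\bar y$. We must show that
$z=0$.

The weight of $z$ is $-\beta$, where $\beta$ is a sum of $k$ simple
roots. As $(\beta,\beta)>0$, we can choose $i$ with
$\kappa=(\alpha_i,\beta)>0$. Put $E=\ad e_i^{(0)}$ and
$D=\ad f_i^{(0)}$. We have $Ez=0$, and $[E,D]=\ad h_i^{(0)}$ multiplies
$D^tz$ by $-(\kappa+2td_i)$. Therefore
\[
ED^mz=-m\big(\kappa+(m-1)d_i\big)\,D^{m-1}z,\qquad m\geqslant1.
\]
The coefficient is never zero, so it is enough to show that $D^mz=0$
for some $m$.

The elements killed by a power of the derivation $D$ form a subalgebra.
It contains all $f_j^{(s)}$ with $j\ne i$, by \eqref{serre} with
$r_1=\dots=r_m=0$. Now add the relations \eqref{ff} with $j=i$ over all
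pairs $(r,s)$ with $r+s=t-1$. The left hand side telescopes to
$-2\,[f_i^{(0)},f_i^{(t)}]$, and we get
\[
Df_i^{(t)}=d_i\sum_{r+s=t-1}f_i^{(r)}f_i^{(s)}.
\]
By induction on $t$, starting from $Df_i^{(0)}=0$, the subalgebra
contains every $f_i^{(t)}$. Hence it contains $\Y^-$, and in particular
$z$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:redu}.

\begin{prop}\label{prop:onlyif}
If none of the series $\mu_i(u)$ is rational, then $M$ is irreducible.
\end{prop}

\begin{proof}
Since $K$ is graded, it suffices to show that $\bar y=0$ whenever
$y\in\F_k$, $k\geqslant1$, and $\bar y\,1_\mu\in K$. Fix $\ib$. The left
hand side of \eqref{shap} lies in $K\cap M_0=0$ for all
$r_1,\dots,r_k$. Hence
\[
\Res\big(q\,R_\ib(y)\,\mu_{i_1}(u_1)\cdots\mu_{i_k}(u_k)\big)=0
\qquad\text{for all}\quad q\in\CC[u_1,\dots,u_k].
\]
By Lemma~\ref{lem:res}, $R_\ib(y)=A/B$ for polynomials $A$ and $B\ne0$.
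Replacing $q$ by $qB$, we find that
\[
\Res\big(q\,A\,\mu_{i_1}(u_1)\cdots\mu_{i_k}(u_k)\big)=0
\qquad\text{for all}\quad q\in\CC[u_1,\dots,u_k].
\]
This says that $A$ lies in the kernel of the form
$\langle\ ,\ \rangle_{i_1}\otimes\cdots\otimes\langle\ ,\ \rangle_{i_k}$
on $\CC[u_1]\otimes\cdots\otimes\CC[u_k]$. Each factor is nondegenerate
by \eqref{kron}. So is their tensor product, because injective maps
$V_a\to V_a^*$ induce injective maps
$\bigotimes V_a\to\bigotimes V_a^*\to(\bigotimes V_a)^*$. Thus $A=0$.
We have shown that $R_\ib(y)=0$ for all $\ib$, and Lemma~\ref{lem:inj}
gives $\bar y=0$.
\end{proof}

\begin{remark}\label{rem:shuffle}
After multiplication by $\prod_{a<c}(u_a-u_c+b_{i_ai_c})/(u_a-u_c)$, the
sum \eqref{explicit} becomes a shuffle product of $p_1,\dots,p_k$ of the
Feigin--Odesskii type. So Lemma~\ref{lem:inj} amounts to the injectivity
of the map from $\Y^-$ to the rational shuffle algebra. For earlier
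results of this kind, obtained with bialgebra pairings or with root
vectors and specialization maps, see Yang and Zhao~\cite{yz}, Hu and
Tsymbaliuk~\cite{ht}, and the references therein.
\end{remark}

\section{Weight subspaces of the simple quotient}\label{sec:fin}

Let $L_k$ be the image of $M_k$ in $L=L(\mu(u))$. Every weight subspace
of $L$ is contained in some $L_k$. The next two propositions prove
Theorem~\ref{thm:fin}; from the previous section they use only
Proposition~\ref{prop:if}.

\begin{prop}
If the weight subspaces of $L$ are finite-dimensional, then every
$\mu_i(u)$ is rational.
\end{prop}

\begin{proof}
For fixed $i$ the vectors $f_i^{(r)}1_\mu$ have the same weight, so
their images in $L$ are linearly dependent. Hence $f_i[q]\,1_\mu\in K$
for some $q\ne0$, and $q(u)\mu_i(u)$ is a polynomial by
Proposition~\ref{prop:if}.
\end{proof}

\begin{prop}
If every $\mu_i(u)$ is rational, then every $L_k$ is finite-dimensional.
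\end{prop}

\begin{proof}
Write $\mu_j(u)=P_j(u)/Q_j(u)$ and let $N$ be the largest of the degrees
of the $Q_j$. Since $\dim L_0=1$, it is enough to prove that
\begin{equation}\label{span}
L_k=\sum_{j=1}^n\ \sum_{0\leqslant s<N+k-1}f_j^{(s)}L_{k-1},
\qquad k\geqslant1.
\end{equation}
For $k=1$ this follows by division with remainder, because
$f_j[q]\,1_\mu\in K$ for every multiple $q$ of $Q_j$ by
Proposition~\ref{prop:if}.

Suppose that \eqref{span} holds for $k$, and let $W$ be its right hand
side for $k+1$. We show by induction on $r$ that
$f_i^{(r)}L_k\subseteq W$ for all $i$, which gives $L_{k+1}=W$. For
$r=0$ this holds by the definition of $W$. If $v\in L_{k-1}$ and
$s<N+k-1$, then by \eqref{ff}
\begin{align*}
f_i^{(r+1)}f_j^{(s)}v
={}&f_i^{(r)}\big(f_j^{(s+1)}-b_{ij}f_j^{(s)}\big)v\\
&+f_j^{(s)}\big(f_i^{(r+1)}-b_{ij}f_i^{(r)}\big)v
-f_j^{(s+1)}f_i^{(r)}v.
\end{align*}
The first term lies in $W$ by the induction on $r$, and the other two
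because $s+1<N+k$. The vectors $f_j^{(s)}v$ span $L_k$ by \eqref{span},
so $f_i^{(r+1)}L_k\subseteq W$.
\end{proof}

\end{document}
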